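\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1in,top=1in,right=1in,bottom=1.4in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Reconstructing function fields from logarithmic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadoret and Pirutka proved that a function field $F$ in at least two variables, with perfect field of constants $k$, can be recovered functorially from the group $F^\times/k^\times$ and the relation of algebraic dependence on it. We give a short proof of their theorem, which is the same in all characteristics. The field isomorphism is written down as a quotient of two logarithmic differentials, and its compatibility with the field operations is checked by intersecting two lines in an affine plane.
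\end{abstract}

\maketitle

\section{Introduction}

\noindent A function field in at least two variables over a finite or algebraically closed field is determined by its Milnor K-ring \cite[Cor.~10]{CP}. One may ask for an explicit form of this statement.

\begin{ques}
Is there a formula that turns an isomorphism between the Milnor K-rings of two such fields into an isomorphism between the fields?
\end{ques}

\noindent Cadoret and Pirutka show in \cite[\S 2]{CP} that the K-ring of such a field $F/k$ remembers the group $F^\times/k^\times$ and algebraic dependence. Their main theorem, Theorem \ref{Main} below, then recovers $F$ from these data over any perfect field $k$. This note gives a short and self-contained proof of that theorem, in its full generality, by exhibiting the formula; see (\ref{Formula}).

\subsection{Main result}
As in \cite{CP}, an extension $F/k$ is called \emph{regular} when $k$ is algebraically closed in $F$. We write $\overline{x}$ for the class of $x\in F^\times$ in $F^\times/k^\times$ and, for $n\in\Z$, we write $[n]$ for the power map $\overline{x}\mapsto\overline{x}^{\,n}$.

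\begin{defi}
Let $F/k$ and $F'/k'$ be regular extensions. For $x,y\in F^\times$, put $\overline{x}\equiv\overline{y}$ if $x,y$ both lie in $k$, or if both lie outside $k$ and are algebraically dependent over $k$. A group isomorphism $\psi:F^\times/k^\times\to F'^{\,\times}/k'^{\,\times}$ \emph{preserves algebraic dependence} if the conditions $\overline{x}\equiv\overline{y}$ and $\psi(\overline{x})\equiv\psi(\overline{y})$ are equivalent.
\end{defi}

\noindent Let $\overline{\Isom}^{\equiv}(F^\times/k^\times,F'^{\,\times}/k'^{\,\times})$ be the set of all such $\psi$, where $\psi$ is identified with $[-1]\circ\psi$. Let $\Isom(F/k,F'/k')$ be the set of field isomorphisms $F\to F'$ that carry $k$ onto $k'$. A field morphism $\phi:F\to F'$ with $\phi(k)\subset k'$ induces a group morphism $\overline{\phi}:F^\times/k^\times\to F'^{\,\times}/k'^{\,\times}$.

\begin{theo}[{Cadoret--Pirutka \cite[Thm.~4]{CP}}]\label{Main}
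Suppose that $F/k$ and $F'/k'$ are finitely generated regular extensions of transcendence degree at least $2$, and that $k$ and $k'$ are perfect of characteristic $p\geq0$. Then $\phi\mapsto\overline{\phi}$ defines a bijection
$$\Isom(F/k,F'/k')\longrightarrow\overline{\Isom}^{\equiv}(F^\times/k^\times,F'^{\,\times}/k'^{\,\times}).$$
\end{theo}

\subsection{Comparison with existing results}
In characteristic $0$, a form of Theorem \ref{Main} is due to Bogomolov and Tschinkel \cite{BTM}. They recover the lines of the projective space $F^\times/k^\times$ and apply the fundamental theorem of projective geometry. Rovinsky proposed to recover the lines by means of differential forms \cite[Prop.~9]{BTIntro}. The proof in \cite[\S\S 3.3--3.6, \S 4]{CP} develops this method. It moves lines into good position by Bertini-type arguments, solves a differential equation, shows that an exponent in the solution does not depend on the line, applies projective geometry over $F^p$, and finally descends from $F^\times/F^{\times p}$ to $F^\times/k^\times$.

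\medskip\noindent The preprint \cite{OAI} proves a related theorem, on Milnor K-theory modulo $p$ over algebraically closed fields of characteristic $p>0$. Its version of the method needs no Bertini theorem, but keeps the differential equation, the comparison of exponents and the projective geometry. In transcendence degree at least $5$, Topaz \cite{Topaz} reconstructs perfect closures by another route, which rests on the group configuration theorem. The proof below uses no Bertini theorem, solves no differential equation, and needs neither the fundamental theorem of projective geometry nor a separate step for $p>0$.

\medskip\noindent Several of its ingredients come from these works. The configuration given by $x-y=(x-1)-(y-1)$ is that of \cite{BTM}, and the idea of differentiating it logarithmically is Rovinsky's. Up to notation, the resulting linear system (\ref{System}) is the starting point of the computations in \cite[\S 3.4]{CP} and \cite[\S 3]{OAI}, where it is then differentiated again and integrated. The new observation is that \emph{this linear system already expresses the multiplicativity of the field isomorphism one is looking for}.

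\medskip\noindent Among the other steps, Proposition \ref{Power} is close to a lemma in Step~3 of \cite[\S 3.4]{CP}; rigidity statements of this kind also appear in \cite{EH}. Running the construction backwards in order to control an exponent is done in \cite[\S 3.5]{CP} and \cite[\S 4]{OAI}. Hypothesis (ii) of Lemma \ref{Key} is the alternating condition from the theory of commuting pairs \cite{BTComm,Topaz}, where it is used to produce valuations. Degenerate cases in Section \ref{SecKey} are handled with an auxiliary element, as is classical \cite[Chap.~II]{Artin}.

\subsection{Strategy of proof}
A function $x$ with $dx\neq0$ can be read off from the forms $d\log x=dx/x$ and $d\log(1-x)$, because
$$x\,d\log x=(x-1)\,d\log(1-x).$$
Given $\psi$, we therefore set $\omega(x)=d\log\psi(\overline{x})$. As $\psi$ preserves algebraic dependence, $\omega(x)$ and $\omega(1-x)$ are proportional, and for $dx\neq0$ we can \emph{define}
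\begin{equation}\label{Formula}
\phi(x)=\frac{\omega(1-x)}{\omega(1-x)-\omega(x)}\in F'.
\end{equation}
Linear algebra shows that $\phi$ extends to a field morphism $F\to F'$. This is Lemma \ref{Key}, proved in Section \ref{SecKey} independently of the rest of the paper.

\medskip\noindent By construction, $\phi(x)$ is algebraically dependent on $\psi(\overline{x})$. Comparing orders of vanishing at a point of a product of two curves, we deduce that $\overline{\phi}=[n]\circ\psi$ for some integer $n$ (Proposition \ref{Power}). One Laurent expansion shows that $n\neq0$ in $k'$. The same construction for the inverse of $\psi$ then gives an inverse of $\phi$, and $n=\pm1$.

\section{Algebraic dependence and power maps}

\noindent In this section $F/k$ is as in Theorem \ref{Main}.

\subsection{Some geometric observations}\label{Curves}
By a \emph{curve subfield} of $F$ we mean the algebraic closure in $F$ of $k(x)$, for some $x\in F\setminus k$. The curve subfields cover $F$, and there are at least two of them. Two distinct ones intersect in $k$, and their compositum has transcendence degree $2$. The classes of $\equiv$ other than $\{1\}$ are the sets $(E^\times/k^\times)\setminus\{1\}$, for $E$ a curve subfield.

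\medskip\noindent Since $k$ is perfect and algebraically closed in $F$, a curve subfield $E$ is the function field of a smooth, projective, geometrically integral curve over $k$. A \emph{place} of $E$ is the valuation $v:E^\times\twoheadrightarrow\Z$ at a closed point of this curve; we also view it as a map on $E^\times/k^\times$. An element of $E^\times/k^\times$ killed by all places is trivial.

\subsection{Detecting power maps}

\begin{prop}\label{Power}
Let $\sigma$ be an endomorphism of the group $F^\times/k^\times$ which maps $E^\times/k^\times$ into itself for every curve subfield $E$. Then $\sigma=[n]$ for some $n\in\Z$.
\end{prop}

\begin{proof}
Consider triples $(E,v,t)$, where $E$ is a curve subfield, $v$ is a place of $E$, and $t\in E$ is a uniformizer at $v$. We claim that the integer $v(\sigma(\overline{t}))$ is the same for all triples. As there are at least two curve subfields, it suffices to compare $(E_1,v_1,t_1)$ and $(E_2,v_2,t_2)$ with $E_1\neq E_2$.

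Let $C_i$ be the curve of $E_i$, and $P_i\in C_i$ the point of $v_i$. Then $S=C_1\times_kC_2$ is a smooth integral surface. Its function field is $E_1E_2\subset F$, since this compositum has transcendence degree $2$. The scheme $P_1\times_kP_2$ is finite, and it is reduced because $k$ is perfect. So at any of its points $s$, the functions $t_1,t_2$ form a regular system of parameters of $\mathcal{O}_{S,s}$.

Let $w$ be the valuation of $E_1E_2$ given by the order of vanishing at $s$. It restricts to $v_i$ on $E_i$. It takes the value $e$ on every non-zero homogeneous polynomial of degree $e$ in $k[t_1,t_2]$. Hence it is trivial on $k(t_1/t_2)$, and therefore on the algebraic closure of $k(t_1/t_2)$ in $E_1E_2$. Now let $u_i\in E_i^\times$ lift $\sigma(\overline{t}_i)$. Then $u_1/u_2$ lifts $\sigma(\overline{t_1/t_2})$, so it is algebraic over $k(t_1/t_2)$ by hypothesis. Thus
$$v_1(u_1)-v_2(u_2)=w(u_1/u_2)=0,$$
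which proves the claim.

Call the common value $n$. For every place $v$ of a curve subfield $E$, the uniformizers at $v$ generate the group $E^\times$, so $v(\sigma(\overline{x}))=n\,v(\overline{x})$ for all $x\in E^\times$. Letting $v$ vary gives $\sigma(\overline{x})=\overline{x}^{\,n}$.
\end{proof}

\begin{lemm}\label{Identity}
Let $\theta:F\to F$ be a field morphism and let $N$ be an integer which is non-zero in $k$. If $\theta(x)\in k^\times x^N$ for all $x\in F^\times$, then $N=1$ and $\theta=\Id_F$.
\end{lemm}

\begin{proof}
Let $x\in F\setminus k$. Write $\theta(x)=ax^N$ and $\theta(1+x)=b(1+x)^N$ with $a,b\in k^\times$. Then
$$1+ax^N=b(1+x)^N$$
in the rational function field $k(x)$. Differentiating in $k(x)$ gives $ax^{N-1}=b(1+x)^{N-1}$, so $N=1$. The displayed equation now gives $a=b=1$. Hence $\theta$ fixes $F\setminus k$ pointwise, and this set generates $F$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

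\subsection{Notation}
Fix an isomorphism $\psi:F^\times/k^\times\to F'^{\,\times}/k'^{\,\times}$ preserving algebraic dependence, and write $\psi^{-1}$ for the inverse bijection. By Subsection \ref{Curves}, there is a bijection $E\mapsto E'$ from the curve subfields of $F$ to those of $F'$ such that $\psi(E^\times/k^\times)=E'^{\,\times}/k'^{\,\times}$.

\medskip\noindent Put $K=k$ if $p=0$ and $K=F^p$ if $p>0$, and define $K'\subset F'$ in the same way. In both cases $K$ is a field containing $k$, and $K^\times/k^\times$ is the image of $[p]$. As $\psi$ is a group isomorphism,
\begin{equation}\label{Kernel}
\psi(K^\times/k^\times)=K'^{\,\times}/k'^{\,\times}.
\end{equation}

\subsection{Recollection on differentials}\label{Diff}
We use two standard facts on a finitely generated regular extension of a perfect field \cite[\S\S 25--26]{Mats}: the dimension of $\Omega^1_{F|k}$ over $F$ is the transcendence degree of $F/k$, and the kernel of $d:F\to\Omega^1_{F|k}$ is $K$.

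\medskip\noindent Let $t$ be a uniformizer at a place of a curve subfield $E$. Then $t\notin K$, since for $p>0$ a $p$-th root of $t$ in $F$ would lie in $E$. So $dt\neq0$ in $\Omega^1_{F|k}$, and the one-dimensional $E$-vector space $\Omega^1_{E|k}$ is identified with $E\,dt\subset\Omega^1_{F|k}$. The completion of $E$ at the place is $\kappa((t))$, with $\kappa$ a finite extension of $k$. For $f\in E$, the quotient $df/dt\in E$ is the formal derivative of the Laurent series of $f$, because a $k$-derivation $E\to\kappa((t))$ is determined by its value at $t$. All this applies equally to $F'/k'$.

\subsection{Constructing a field morphism}
Define a group morphism
$$\omega:F^\times\to\Omega^1_{F'|k'},\qquad\omega(x)=\frac{du}{u},\quad\text{where $u\in F'^{\,\times}$ is any lift of $\psi(\overline{x})$.}$$

\begin{prop}\label{Morphism}
There is a field morphism $\phi:F\to F'$ such that
\begin{equation}\label{Relation}
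\phi(x)\,\omega(x)=(\phi(x)-1)\,\omega(1-x)\qquad\text{for all }x\in F\setminus K.
\end{equation}
It satisfies $\phi(E)\subset E'$ for every curve subfield $E$, and $\phi(k)\subset k'$.
\end{prop}

\begin{proof}
We check the three hypotheses of Lemma \ref{Key}, with $L=F'$ and $V=\Omega^1_{F'|k'}$. First, the kernel of $\omega$ is $K^\times$, by (\ref{Kernel}). Next, let $E$ be a curve subfield and $x\in E\setminus K$. Then $\omega(x)$ and $\omega(1-x)$ are non-zero vectors of the $E'$-line $\Omega^1_{E'|k'}$, so $\omega(1-x)=\lambda\,\omega(x)$ with $\lambda\in E'$. Finally, since $\psi$ is onto, the image of $\omega$ spans $\Omega^1_{F'|k'}$, which has dimension at least $2$. Lemma \ref{Key} therefore provides $\phi$.

For $x$ and $\lambda$ as above, (\ref{Relation}) gives $\phi(x)=\lambda/(\lambda-1)\in E'$. As $E\cap K$ is a proper subfield of $E$, its complement generates $E$, and so $\phi(E)\subset E'$. Taking two distinct curve subfields, we get $\phi(k)\subset E_1'\cap E_2'=k'$.
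\end{proof}

\subsection{Recovering $\psi$ up to a power}

\begin{prop}\label{Exponent}
One has $\overline{\phi}=[n]\circ\psi$ for an integer $n$ which is non-zero in $k'$.
\end{prop}

\begin{proof}
By Proposition \ref{Morphism}, the endomorphism $\psi^{-1}\circ\overline{\phi}$ satisfies the hypothesis of Proposition \ref{Power}. Hence $\overline{\phi}=[n]\circ\psi$ for some $n\in\Z$. Fix a curve subfield $E$ and a place $v$ of $E'$. Then $n$ divides $v(\phi(y))$ for all $y\in E^\times$, so it suffices to find one $y$ for which $v(\phi(y))$ is non-zero in $k'$.

Let $t\in E'$ be a uniformizer at $v$, and choose $x\in E^\times$ with $\psi(\overline{x})=\overline{t}$. Then $\omega(x)=dt/t\neq0$, so $x\notin K$. Write a lift of $\psi(\overline{1-x})$ as $t^mu$, where $m\in\Z$ and $u\in E'$ has an expansion $\sum_{i\geq0}u_it^i$ with $u_0\neq0$. By (\ref{Relation}), the element $y=\frac{x}{x-1}-m$ of $E\setminus k$ satisfies
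$$\phi(y)=\frac{\omega(1-x)}{\omega(x)}-m=\frac{t}{u}\,\frac{du}{dt}=\frac1u\sum_{i\geq1}i\,u_i\,t^i.$$
Since $\phi$ is injective, this series is not zero. Its valuation is the least $i$ with $i\,u_i\neq0$, and this $i$ is non-zero in $k'$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Main}}
Applying Propositions \ref{Morphism} and \ref{Exponent} to $\psi^{-1}$, we also obtain a field morphism $\phi':F'\to F$ with $\phi'(k')\subset k$ and $\overline{\phi'}=[n']\circ\psi^{-1}$, where $n'$ is non-zero in $k$. Both $\phi'\circ\phi$ and $\phi\circ\phi'$ induce $[nn']$ modulo constants. By Lemma \ref{Identity}, both are the identity and $nn'=1$. Thus $\phi\in\Isom(F/k,F'/k')$ and $\overline{\phi}=[\pm1]\circ\psi$. This proves surjectivity.

\medskip\noindent For injectivity, let $\phi_1,\phi_2\in\Isom(F/k,F'/k')$ satisfy $\overline{\phi}_1=[\pm1]\circ\overline{\phi}_2$. Lemma \ref{Identity} applies to $\phi_2^{-1}\circ\phi_1$ with $N=\pm1$, and gives $\phi_1=\phi_2$.\qed

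\section{Field morphisms from logarithmic derivatives}\label{SecKey}

\begin{lemm}\label{Key}
Let $K\subset F$ and $L$ be arbitrary fields, let $V$ be an $L$-vector space, and let $\omega:F^\times\to V$ be a group morphism. Assume that:
\begin{itemize}
\item[(i)] the kernel of $\omega$ is $K^\times$;
\item[(ii)] $\omega(1-x)\in L\,\omega(x)$ for all $x\in F\setminus K$;
\item[(iii)] the image of $\omega$ spans a subspace of dimension at least $2$.
\end{itemize}
Then there is a field morphism $\phi:F\to L$ such that
\begin{equation}\label{Def}
\phi(x)\,\omega(x)=(\phi(x)-1)\,\omega(1-x)\qquad\text{for all }x\in F\setminus K.
\end{equation}
\end{lemm}

\noindent The rest of this section proves the lemma. Call $x,y\in F^\times$ \emph{independent} if $\omega(x)$ and $\omega(y)$ are linearly independent over $L$. In that case none of $x$, $y$, $xy$, $x/y$ lies in $K$. Note that $\omega(-1)=0$ by (i).

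\subsection{Definition of $\phi$ on $F\setminus K$}
Let $x\in F\setminus K$. The vectors $\omega(x)$ and $\omega(1-x)$ are proportional by (ii). They are non-zero and distinct by (i), since $x$, $1-x$ and $(1-x)/x$ lie outside $K$. So (\ref{Def}) has a unique solution $\phi(x)\in L$, and $\phi(x)\neq0,1$. Equation (\ref{Def}) is unchanged when $x$ and $\phi(x)$ are replaced by $1-x$ and $1-\phi(x)$. Hence
\begin{equation}\label{OneMinus}
\phi(x)+\phi(1-x)=1\qquad\text{for all }x\in F\setminus K.
\end{equation}

\subsection{Intersecting two lines}
Let $x,y$ be independent. By (ii) applied to $x/y$,
$$\omega(x-y)-\omega(y)=\omega(1-x/y)\in L\,(\omega(x)-\omega(y)).$$
So $\omega(x-y)$ lies on the affine line through $\omega(x)$ and $\omega(y)$. The elements $1-x$ and $1-y$ are also independent, and their difference is $y-x$. So $\omega(x-y)$ lies on the affine line through $\omega(1-x)$ and $\omega(1-y)$ as well.

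Put $a=\phi(x)$ and $b=\phi(y)$. Both lines lie in the plane with basis
$$e=a\,\omega(x)=(a-1)\,\omega(1-x),\qquad f=b\,\omega(y)=(b-1)\,\omega(1-y).$$
If $\omega(x-y)=re+sf$, the two incidences read
\begin{equation}\label{System}
ar+bs=1,\qquad(a-1)r+(b-1)s=1.
\end{equation}
Thus $s=-r$ and $(a-b)r=1$, whence
$$(a-b)\,\omega(x-y)=a\,\omega(x)-b\,\omega(y).$$
Subtracting $(a-b)\,\omega(y)$ and dividing by $b$, we find
$$\Bigl(\frac ab-1\Bigr)\,\omega\Bigl(1-\frac xy\Bigr)=\frac ab\;\omega\Bigl(\frac xy\Bigr).$$
This is (\ref{Def}) for $x/y$, so $\phi(x/y)=\phi(x)/\phi(y)$. Applying this to the independent pair $xy,y$ gives
\begin{equation}\label{Mult}
\phi(xy)=\phi(x)\phi(y)\qquad\text{for all independent }x,y.
\end{equation}

\subsection{Definition of $\phi$ on $K$}
Set $\phi(0)=0$. For $c\in K^\times$, set $\phi(c)=\phi(cz)/\phi(z)$, where $z\in F\setminus K$. The choice of $z$ does not matter. Indeed, if $z,z'$ are independent, (\ref{Mult}) gives
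$$\phi(cz)\phi(z')=\phi(czz')=\phi(z)\phi(cz');$$
and if they are not, (iii) provides a third element independent of each of them. We now have $\phi(1)=1$, $\phi(F^\times)\subset L^\times$, and
\begin{equation}\label{MultBis}
\phi(xz)=\phi(x)\phi(z)\qquad\text{for all }x,z\in F^\times\text{ with }\omega(z)\notin L\,\omega(x).
\end{equation}

\subsection{End of the proof}

\subsubsection{Multiplicativity}
By (\ref{Mult}), it remains to treat $x,y\in F^\times$ such that $\omega(x)$ and $\omega(y)$ lie in a common one-dimensional subspace $W\subset V$. By (iii), there is $z\in F^\times$ with $\omega(z)\notin W$. Then $\omega(yz)\notin W$ too, and (\ref{MultBis}) gives
$$\phi(xy)\phi(z)=\phi(xyz)=\phi(x)\phi(yz)=\phi(x)\phi(y)\phi(z).$$
Hence $\phi$ is multiplicative.

\subsubsection{Additivity}
We first observe that
\begin{equation}\label{Add}
\phi(x+z)=\phi(x)+\phi(z)\qquad\text{for all }x,z\in F\text{ with }z\notin Kx.
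\end{equation}
This is clear for $x=0$. Otherwise $x+z\neq0$ and $x/(x+z)\notin K$; apply (\ref{OneMinus}) to $x/(x+z)$ and multiply by $\phi(x+z)$.

It remains to treat $x,y$ lying in a common one-dimensional $K$-subspace of $F$. Since $F\neq K$ by (i) and (iii), we can choose $z$ outside this subspace. Then $y+z$ lies outside it too, and (\ref{Add}) gives
$$\phi(x+y)+\phi(z)=\phi(x+y+z)=\phi(x)+\phi(y+z)=\phi(x)+\phi(y)+\phi(z).$$
Hence $\phi$ is additive, and Lemma \ref{Key} is proved.\qed

\end{document}
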